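\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}


\begin{document}

\title{Solvable sizes for $\sigma$-games on grid graphs and a Manin--Mumford theorem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

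\maketitle

\begin{abstract}
We prove that, in every dimension, the sizes $n$ for which the $\sigma^+$-game (Lights Out) on the $n\times\cdots\times n$ grid is completely solvable have a positive natural density. In dimension $2$, the nullity of the game has a limiting distribution. These results come from a Manin--Mumford theorem over $\overline{\F}_p$: for all $n$ outside a set of arbitrarily small density, the $n$-torsion points on a subvariety of a semiabelian variety lie on finitely many cosets, contained in the subvariety and independent of $n$. The proofs are unconditional, but they give no numerical value for the densities.
\end{abstract}

\section*{Introduction}

Put a lamp on each square of an $n\times n$ chessboard. Pressing a square switches its own lamp and the lamps of its neighbors. This is the {\em $\sigma^+$-game}, also known as Lights Out. In the {\em $\sigma^-$-game}, only the neighbors are switched. Both games can be played in any dimension $d$, with the $\square$-neighborhood (cells sharing a facet) or the $\boxtimes$-neighborhood (cells that touch).

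Start with all lamps off. Sutner \cite{Su89} showed that in a $\sigma^+$-game one can always light them all. Florence and Meunier \cite{FM} showed that on a grid one can even reach every completely symmetric configuration. The basic question of the subject is when {\em every} configuration can be reached. The game is then called {\em completely solvable}. The defect is measured by the {\em nullity} $\kappa(n)$, which is the codimension of the space of reachable configurations. For the $\sigma^+$-game with the $\square$-neighborhood on the $n\times n$ board, the nullities are
$$0,\ 0,\ 0,\ 4,\ 2,\ 0,\ 0,\ 0,\ 8,\ 0,\ 6,\ 0,\ 0,\ 4,\ 0,\ 8,\ 2,\ 0,\ 16,\ \ldots$$

This sequence has been studied through Chebychev polynomials modulo $2$ \cite{BR,Su00,GKW,HMP}, and through the orders of the points of the curve $x+x^{-1}+y+y^{-1}=1$ over $\overline{\F}_2$ (see Zaidenberg's survey \cite{Za}). If the board of side $n$ is not completely solvable, then neither is any board of side $a(n+1)-1$. Hunziker, Machiavelo and Park \cite{HMP} proved that there are infinitely many minimal obstructions of this kind. They also proved that, for lamps with $p$ states, there are infinitely many primes $\ell$ such that the side $\ell-1$ is completely solvable, except perhaps for two primes $p$. To our knowledge, it was not known whether the obstructions rule out almost all sizes, even in dimension $2$. We prove that they do not (Theorem \ref{thm:games}, Section \ref{sec:games}).

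\medskip

{\em In every dimension, the set of $n$ for which the $\sigma^+$-game on the $n\times\cdots\times n$ grid is completely solvable has a natural density, and this density is positive. In dimension $2$, each value of the nullity is taken on a set having a natural density, and these densities add up to $1$.}

\medskip

More generally, we consider all the games given by a polynomial in the elementary games of \cite{FM}. Such a game is completely solvable either for finitely many sizes or for a set of sizes of positive density, and we determine which case occurs.

\medskip

Behind these statements is a question on torsion points. Let $Z$ be a subvariety of a semiabelian variety $G$, for instance of a torus. In characteristic $0$, the torsion points of $Z$ lie on finitely many cosets contained in $Z$. This is the Manin--Mumford conjecture, proved by Raynaud, Laurent and Hindry \cite{Ra83,La,Hi}. Over $\overline{\F}_p$ every point is a torsion point, so the statement is false. The versions in positive characteristic \cite{PR,Sc} accordingly declare all subvarieties defined over $\overline{\F}_p$ to be special. Our main theorem (Theorem \ref{thm:main}, Section \ref{sec:all}) says that the characteristic $0$ statement nevertheless holds for most orders.

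\medskip

{\em Let $Z$ be a closed subvariety of a semiabelian variety $G$ over $\overline{\F}_p$, and let $\eta>0$. There is a finite union $Y\subseteq Z$ of cosets such that $Z\cap G[n]=Y\cap G[n]$ for all $n$ outside a set of upper density less than $\eta$. Moreover, for all primes $\ell\leq x$ with at most $x^{o(1)}$ exceptions, every $\ell$-torsion point of $Z$ lies in a connected subgroup contained in $Z$.}

\medskip

One cannot take $\eta=0$, since a point of $Z\setminus Y$ violates the equality at every multiple of its order. Besides $\sigma$-games, we give applications to linear cellular automata, to $\gcd(a^n-1,b^n-1)$ for polynomials over a finite field, and to ordinary covers of curves.

The closest earlier result we know is due to Voloch \cite{Vo}. On a curve in $\Gm^2$ which is not a coset, a point of degree $r$ has order at least $r^{2-o(1)}$. The multiplicative order of $p$ modulo $\ell$ is known to be slightly larger than $\sqrt{\ell}$ for almost all primes $\ell$ \cite{Pa,EM}, so this type of bound just reaches the case of plane curves and prime orders. For a hypersurface in $\Gm^d$, the same intersection argument requires the order of $p$ to exceed about $\ell^{1-1/d}$. As far as we know, this is available for almost all $\ell$ only under the generalized Riemann hypothesis when $d\geq3$. Other results restrict the order to powers of fixed primes \cite{Bo}, bound the number of points of bounded order \cite{Sch}, or let the characteristic vary \cite{CKSZ}.

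\medskip

Our proof uses no intersection theory. In Section \ref{sec:prime} we pass to an ultraproduct, and compare the transcendence degree of a tuple of $\ell$-torsion points with the dimension of the algebraic group that it generates. Suppose that the ratio of these two numbers can be less than $1$, and take tuples that nearly minimize it. Their Frobenius conjugates do so as well. We show that the operators which preserve near-minimality contain a large ring. A sum--product argument shows that this ring contains all the scalars, and a generic scalar gives the ratio $1$. Section \ref{sec:all} passes from primes to almost all integers.

Some ingredients are borrowed. The function ``transcendence degree minus a multiple of the rank'' is a predimension in the sense of Hrushovski \cite{Hr}. Recovering a ring from sums and intersections of subspaces goes back to von Staudt. Lemma \ref{lem:ring} follows the method of \cite{BKT,GK}, and Lemma \ref{lem:good} is a classical counting argument (see \cite{EM}).

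\section{Basic notions and notation}\label{sec:basic}

Let $p$ be a prime and $k=\overline{\F}_p$. Varieties over $k$ are identified with their sets of $k$-points. We fix a semiabelian variety $G$ over $k$, of dimension $g\geq1$, and write $G[n]$ for the $n$-torsion subgroup of $G(k)$. Subgroups of $G$ or of its powers are closed and defined over $k$, unless otherwise stated. A {\em coset} is a translate of a connected subgroup. For the applications to games, $G=\Gm^d$ is enough.

We use the following standard facts (see \cite{Mu} for abelian varieties). Connected subgroups are semiabelian varieties. They are divisible, and there are countably many of them. For a prime $r$, we have $G[r^a]\simeq(\Z/r^a\Z)^c$, where $c\leq 2g$ depends only on $G$ and on whether $r=p$. Every $k$-point of an abelian variety has finite order, so every extension of an abelian variety by a torus over $k$ splits up to isogeny. Hence semiabelian varieties over $k$ form a semisimple category up to isogeny, and
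$$D=\End(G)\otimes\Q$$
is a finite dimensional semisimple $\Q$-algebra.

Choose a finite field $\F_q$ over which $G$ and all its endomorphisms are defined. Let $\pi$ be the Frobenius endomorphism, which acts on $G(k)$ through the automorphism $x\mapsto x^q$ of $k$. It is central in $D$. Every connected subgroup of $G^a$ is the image of an endomorphism, hence is stable under $\pi$. The minimal polynomial $f\in\Z[X]$ of $\pi$ is monic and squarefree, of degree at most $2g$. By Weil's theorem, its complex roots have modulus $q$ or $\sqrt q$.

For a prime $\ell$ not dividing $p\,f(0)\operatorname{disc}(f)$, the ring $\Lambda_\ell=\F_\ell[X]/(f)$ is a product of fields and has at most $\ell^{2g}$ elements. It acts on $G[\ell]$. We still write $\pi$ for the class of $X$, and we let $\Gamma_\ell\subseteq\Lambda_\ell^\times$ be the group generated by $\pi$.

\begin{defi}
Let $\varepsilon>0$. Such a prime $\ell$ is {\em $\varepsilon$-good} if $\pi$ has multiplicative order at least $\ell^\varepsilon$ in every field factor of $\Lambda_\ell$.
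\end{defi}

A nonzero $w\in G[\ell]$ has a nonzero component along some field factor. The stabilizer of $w$ in $\Gamma_\ell$ maps to $1$ in this factor. So, if $\ell$ is $\varepsilon$-good,
\begin{equation}\label{eq:fibre}
\#\{\gamma\in\Gamma_\ell:\gamma w=w'\}\leq \ell^{-\varepsilon}|\Gamma_\ell|\qquad\mbox{for all }w,w'\in G[\ell],\ w\neq0.
\end{equation}

\begin{lem}\label{lem:good}
The number of primes $\ell\leq x$ that are not $\varepsilon$-good is $O(x^{2\varepsilon})$.
\end{lem}

\begin{proof}
With finitely many exceptions, such a prime divides the resultant of $f$ and $X^i-1$ for some $1\leq i\leq x^\varepsilon$. This resultant is a nonzero integer of absolute value $e^{O(i)}$, so it has $O(i)$ prime factors.
\end{proof}

\section{Torsion points of prime order}\label{sec:prime}

\subsection{Some algebra}

Fix $\varepsilon>0$, a sequence of $\varepsilon$-good primes $\ell_\nu\to\infty$, and a nonprincipal ultrafilter on the set of indices $\nu$. Let $K$ be the ultrapower of $k$. It is an algebraically closed field containing $k$. Let
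$$\cM\subseteq G(K),\qquad \Lambda,\qquad \Gamma\subseteq\Lambda^\times,\qquad \Lambda_0\subseteq\Lambda$$
be the ultraproducts of the $G[\ell_\nu]$, the $\Lambda_{\ell_\nu}$, the $\Gamma_{\ell_\nu}$ and the $\F_{\ell_\nu}$ respectively. The ring $\Lambda$ is a finite product of fields $E_1\times\cdots\times E_s$, each of which is an ultraproduct of field factors of the $\Lambda_{\ell_\nu}$.

An {\em internal} set is an ultraproduct of subsets. An inequality such as $|A|\geq\ell^\eta$ means that $|A_\nu|\geq\ell_\nu^\eta$ for almost all $\nu$, in the sense of the ultrafilter. Apart from \L o\'s's theorem, we only need {\em saturation}: if countably many internal sets have the finite intersection property, then they have a common point. Integers, and finite sums and products, are always meant in the ordinary sense.

\begin{lem}\label{lem:ring}
Let $\eta>0$, and let $A\subseteq\Lambda$ be an internal set whose projection to each $E_j$ has at least $\ell^\eta$ elements. Then the subring $\Z[A]$ generated by $A$ contains $\Lambda_0$.
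\end{lem}

\begin{proof}
Let $A_t$ be the set of sums of at most $t$ terms, each of which is, up to sign, a product of at most $t$ elements of $A$. These sets are internal and increase to $\Z[A]$. If $a,b\in\Z[A]$, then $bA_t+aA_t\subseteq A_{t'}$ for some $t'$.

We first replace $A$ by its projection to one factor $E_j$, and show that $\Z[A]$ is then a field, equal to some $A_t$. Let $L$ be the fraction field of $\Z[A]$. Suppose that some $a/b\in L$, with $a,b\in\Z[A]$, is not a quotient of two elements of $A_t-A_t$. Then $(x,y)\mapsto bx+ay$ is injective on $A_t\times A_t$, and so $|A_{t'}|\geq|A_t|^2$ for some $t'$. This cannot happen for every $t$, because $|A|\geq\ell^\eta$ and $|E_j|\leq\ell^{2g}$. Hence $L$ is the set of such quotients for some $t$. In particular, $L$ is internal.

For any $t$, the number of solutions of $x+\xi y=x'+\xi y'$ in $A_t^4$ is at most $|A_t|^2+|A_t|^4/|L|$ on average over $\xi\in L$. By the Cauchy--Schwarz inequality, some $\xi\in L$ satisfies
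$$|A_t+\xi A_t|\geq\left(|A_t|^{-2}+|L|^{-1}\right)^{-1}\geq\min\left\{\tfrac13|A_t|^2,\tfrac23|L|\right\}.$$
Clearing the denominator of $\xi$, we get the same lower bound for some $|A_{t'}|$. After finitely many iterations, we find $t$ with $|A_t|>|L|/2$. Then $A_t+A_t=L$, as wanted.

We return to $A\subseteq\Lambda$. The projection of $\Z[A]$ to $E_j$ is a field $L_j$, and there is a $t$ such that $A_t$ projects onto every $L_j$. The kernels of these projections are maximal ideals with zero intersection. Choose a set $I$ of indices giving each kernel once. By the Chinese Remainder Theorem, $\Z[A]\simeq\prod_{j\in I}L_j$. If $e_j\in\Z[A]$ are the corresponding idempotents, then $\Z[A]=\sum_{j\in I}e_jA_t$. Thus $\Z[A]$ is an internal additive group containing $1$, so it contains $\Lambda_0$.
\end{proof}

\subsection{Preliminaries on rank and transcendence degree}

The group $\cM$ is uniquely divisible, so it is a $D$-module. The ring $\Lambda$ acts $D$-linearly on it. From now on, a {\em submodule} is a $D$-submodule of $\cM$. A finitely generated submodule $V$ is countable, and we attach two integers to it.

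The first one, $\td V$, is the transcendence degree over $k$ of the field generated by the coordinates of the points of $V$. Multiplication by a positive integer is a finite map on $G$, so $\td V$ can be computed on any finite generating set. Each $\gamma\in\Gamma$ acts on $\cM$ through an automorphism of $K$ which maps $k$ onto itself, namely an ultraproduct of powers of $x\mapsto x^q$. Therefore
\begin{equation}\label{eq:td}
\td(\gamma V)=\td V,\qquad \td(V+V')+\td(V\cap V')\leq\td V+\td V'.
\end{equation}

The second one is the {\em rank} $\rk V$. The simple $D$-modules are the $\Hom(S,G)\otimes\Q$, where $S$ runs over the simple isogeny factors of $G$. We give this module the rank $\dim S$, and we extend the definition additively to direct sums. Then
\begin{equation}\label{eq:rk}
\rk(\gamma V)=\rk V,\qquad \rk(V+V')+\rk(V\cap V')=\rk V+\rk V'.
\end{equation}

\begin{lem}\label{lem:rank}
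Let $V$ be generated by the entries of $P\in\cM^a$, and let $B$ be the smallest subgroup of $G^a$ such that $P\in B(K)$. Then $B$ is connected, $\Z P$ is Zariski dense in $B_K$, and $\dim B=\rk V$. In particular, $\td V\leq\rk V$.
\end{lem}

\begin{proof}
If a subgroup contains $cP$ for an integer $c\geq1$, then it contains $P$, because $P_\nu$ is a multiple of $cP_\nu$ for almost all $\nu$. So $B$ is connected. The identity component of the Zariski closure of $\Z P$ in $B_K$ is a semiabelian variety over $K$. Its torsion points are dense and belong to $G^a(k)$, so it is defined over $k$. It contains some $cP$, hence $P$, and so it equals $B_K$.

By the minimality of $B$, a homomorphism $G^a\to G$ kills $P$ if and only if it kills $B$. The restriction map $\Hom(G^a,G)\otimes\Q\to\Hom(B,G)\otimes\Q$ is onto, by semisimplicity. Hence $V\simeq\Hom(B,G)\otimes\Q$, which has rank $\dim B$.
\end{proof}

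\begin{lem}\label{lem:generic}
Let $V_1,V_2,\ldots$ be finitely generated submodules. There is $\lambda\in\Lambda_0$ such that $\td(\lambda V_n)=\rk V_n$ for all $n$.
\end{lem}

\begin{proof}
Let $P^{(n)}$ be a tuple generating $V_n$, and let $B_n$ be its group, as in Lemma \ref{lem:rank}. We have $\Lambda_0P^{(n)}\subseteq B_n(K)$. It suffices to find $\lambda$ such that, for every $n$, the point $\lambda P^{(n)}$ lies on no proper closed subset of $B_n$ defined over $k$. These are countably many internal conditions on $\lambda$. Consider finitely many of them, involving indices $n\leq N$. The group of the tuple $(P^{(1)},\ldots,P^{(N)})$ is irreducible and projects onto each $B_n$. By the density in Lemma \ref{lem:rank}, some integer $\lambda$ satisfies these finitely many conditions. We conclude by saturation.
\end{proof}

\subsection{Statement and proof of the key theorem}

\begin{thm}\label{thm:key}
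Every finitely generated submodule $V$ satisfies $\td V=\rk V$.
\end{thm}

\begin{proof}
Let $\rho$ be the infimum of $\td V/\rk V$ over the nonzero finitely generated submodules, and suppose that $\rho<1$. Put
$$\Delta(V)=\td V-\rho\rk V\geq0.$$
By \eqref{eq:td} and \eqref{eq:rk}, the function $\Delta$ is $\Gamma$-invariant, and both $\Delta(V+V')$ and $\Delta(V\cap V')$ are at most $\Delta(V)+\Delta(V')$. Choose nonzero finitely generated $V_n$ such that $\Delta(V_n)/\rk V_n\to0$, and define
$$W=\sum_nV_n,\qquad \cO=\{\lambda\in\Lambda:\ \Delta(\lambda V_n)/\rk V_n\to0\}.$$
The submodule $W$ is countable. The set $\cO$ contains $0$ and $\Gamma$, and it is stable under multiplication by $-1$ and by $\Gamma$. It also obeys the following rule.

\medskip

\noindent (I) {\em Let $\alpha_i,\beta_j$ be finitely many elements of $\cO$. If $\lambda V_n=\left(\sum_i\alpha_iV_n\right)\cap\big(\sum_j\beta_jV_n\big)$ for all $n$, then $\lambda\in\cO$.}

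\medskip

We shall prove that $\Lambda_0\subseteq\cO$. This is a contradiction, since the element $\lambda$ of Lemma \ref{lem:generic} satisfies $\Delta(\lambda V_n)\geq(1-\rho)\rk V_n$.

\medskip

\noindent{\bf Step 1.} {\em There is an internal set $A\subseteq\Gamma$ such that $1\in A$, $|A|\geq\ell^{-\varepsilon/2}|\Gamma|$ and $A-A\subseteq\cO$.}

Fix an integer $m\geq\max\{2,(4g+2)/\varepsilon\}$. For $h\in\Gamma^m$ and $v\in W^m$, write $h\cdot v=\sum_ih_iv_i$. Enumerate the ordered pairs $(v,v')$ of distinct elements of $W^m$, and choose representing sequences for them.

We work at a large index $\nu$, which we omit from the notation. Put $t=\lfloor\log\log\ell\rfloor$. Among the first $t$ pairs, consider those whose representatives at this index are distinct. For each of them, by \eqref{eq:fibre}, the proportion of $h\in\Gamma_\ell^m$ with $h\cdot v=h\cdot v'$ is at most $\ell^{-\varepsilon}$. Discard all these $h$. At least half of $\Gamma_\ell^m$ remains. For each pair, independently, color the points of $G[\ell]$ red or blue at random. Keep $h$ if, for each pair, $h\cdot v$ is red and $h\cdot v'$ is blue. Each remaining $h$ is kept with probability at least $4^{-t}$. So, for some colorings, at least $|\Gamma_\ell|^m/\ell$ tuples are kept. Among them, at least $|\Gamma_\ell|^m\ell^{-2g-1}$ have the same sum $h_1+\cdots+h_m\in\Lambda_\ell$.

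Each pair is considered for almost all $\nu$. We thus obtain an internal set $\Sigma\subseteq\Gamma^m$, with $|\Sigma|\geq|\Gamma|^m\ell^{-2g-1}$, on which $h_1+\cdots+h_m$ is constant, and such that
\begin{equation}\label{eq:sep}
h\cdot v=h'\cdot v'\ \Longrightarrow\ v=v'\qquad(h,h'\in\Sigma,\ v,v'\in W^m).
\end{equation}
One of the $m$ projections of $\Sigma$ has at least $|\Gamma|\ell^{-(2g+1)/m}\geq\ell^{-\varepsilon/2}|\Gamma|$ elements. We may assume that it is the first one, and we call it $A$. For $h,h'\in\Sigma$, we claim that
$$(h_1-h_1')V_n=(h_1V_n+h_1'V_n)\cap\sum_{i\geq2}(h_iV_n+h_i'V_n).$$
The inclusion from left to right holds because $h$ and $h'$ have the same sum. Conversely, if $h_1v_1-h_1'v_1'=\sum_{i\geq2}(h_i'v_i'-h_iv_i)$, then $v_1=v_1'$ by \eqref{eq:sep}. Rule (I) now gives $A-A\subseteq\cO$. Dividing $A$ by one of its elements, we get $1\in A$.

\medskip

\noindent{\bf Step 2.} {\em We have $\Z[A]\subseteq\cO$.}

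We need the following special case of (I).

\medskip

\noindent (II) {\em Let $\alpha,\beta,\zeta\in\Lambda$ be such that $\alpha$, $\beta$, $\zeta-\alpha$ and $\zeta-\beta$ are in $\cO$. Suppose that $v=0$ is the only $v\in W$ with $\zeta v\in\alpha W+\beta W$. Then $\alpha-\beta\in\cO$.}

\medskip

Indeed, let $v,v'\in V_n$. If $(\zeta-\alpha)v+(\zeta-\beta)v'$ lies in $\alpha V_n+\beta V_n$, then so does $\zeta(v+v')$, whence $v'=-v$. Therefore $(\alpha-\beta)V_n$ is the intersection of $\alpha V_n+\beta V_n$ and $(\zeta-\alpha)V_n+(\zeta-\beta)V_n$.

Let $W'$ be a countable submodule. Say that $z\in A$ is {\em fresh over $W'$} if $zw\notin W'$ for every nonzero $w\in W'$. By \eqref{eq:fibre}, each condition $zw\neq w'$ excludes at most $\ell^{-\varepsilon/2}|A|$ elements of $A$. So fresh elements exist, by saturation. An element which is fresh over $W'$ is fresh over its submodules.

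Let $\cN$ be the set of $\lambda\in\cO$ for which there is a countable submodule $W_\lambda$ such that $z-\lambda\in\cO$ for every $z\in A$ fresh over $W_\lambda$. By Step 1, $\cN$ contains $0$ and $A$. We claim that, for $\lambda\in\cN$,
\begin{itemize}
\item[(a)] $a\lambda\in\cN$ for every $a\in A$;
\item[(b)] $\lambda-\mu\in\cN$ for every $\mu\in\cN\cap\Lambda^\times$.
\end{itemize}
Take a countable submodule $W'$ which contains $W$, $W_\lambda$ (and $W_\mu$ in case (b)), and which is stable under $\lambda$ and under $a$ or $\mu$. Let $z\in A$ be any element fresh over $W'$, and choose $z'\in A$ fresh over $W''=W'+zW'$. Below, $u,u',v$ denote elements of $W$.

For (a), we have $a\lambda\in\cO$, and we apply (II) twice.
\begin{itemize}
\item Take $(\alpha,\beta,\zeta)=(z,az',zz')$. The differences $z(z'-1)$ and $z'(z-a)$ are in $\cO$. If $zz'v=zu+az'u'$, then $z'(zv-au')\in W''$. So $zv=au'\in W'$, and $v=0$. We obtain $z-az'\in\cO$.
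\item Take $(\alpha,\beta,\zeta)=(z,a\lambda,az')$. The differences $az'-z$ and $a(z'-\lambda)$ are in $\cO$. If $z'av\in W''$, then $av=0$, and $v=0$. We obtain $z-a\lambda\in\cO$.
\end{itemize}
For (b), we apply (II) three times.
\begin{itemize}
\item Take $(\alpha,\beta,\zeta)=(\lambda,\mu,z)$. Since $z$ is fresh over $W'$, we obtain $\lambda-\mu\in\cO$.
\item Take $(\alpha,\beta,\zeta)=(z'-\mu,z,z')$. The differences $\mu$ and $z'-z$ are in $\cO$. If $z'v=(z'-\mu)u+zu'$, then $z'(v-u)\in W''$. So $v=u$ and $zu'=\mu v\in W'$. This gives $u'=0$, and then $v=0$ because $\mu$ is a unit. We obtain $z'-\mu-z\in\cO$.
\item Take $(\alpha,\beta,\zeta)=(z,\lambda-\mu,z'-\mu)$. The differences $z'-\mu-z$ and $z'-\lambda$ are in $\cO$. If $(z'-\mu)v\in W''$, then $z'v\in W''$, and $v=0$. We obtain $z-(\lambda-\mu)\in\cO$.
\end{itemize}
This proves the claim. By (a), all products of elements of $A$ are in $\cN$. They are units, so by (b) with $\lambda=0$ their opposites are in $\cN$ too. By (b) again, $\Z[A]\subseteq\cN\subseteq\cO$.

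\medskip

\noindent{\bf Step 3.} The fibers of $\Gamma\to E_j$ have at most $\ell^{-\varepsilon}|\Gamma|$ elements. So the projection of $A$ to $E_j$ has at least $\ell^{\varepsilon/2}$ elements. Lemma \ref{lem:ring} gives $\Lambda_0\subseteq\Z[A]\subseteq\cO$, which is the desired contradiction.
\end{proof}

We now return to the field $k$. The following consequence is uniform in the translation $R$, and this is what will allow us to treat composite orders.

\begin{prop}\label{prop:orbit}
Let $Z\subseteq G$ be closed, and let $\varepsilon>0$. There are a constant $C(Z)$ and a finite set $\cS(Z)$ of connected subgroups of $G$, both depending also on $\varepsilon$, with the following property. Let $\ell$ be an $\varepsilon$-good prime. Let $\tau$ be a power of $\pi$ whose orbits on $G[\ell]\setminus\{0\}$ all have at least $C(Z)$ elements. Let $P\in G[\ell]$ and $R\in G(k)$ satisfy
$$R+\tau^iP\in Z\quad\mbox{for all }i\geq0.$$
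Then there is $B\in\cS(Z)$ such that $P\in B$ and $R+B\subseteq Z$.
\end{prop}

\begin{proof}
Suppose not, and list the connected subgroups as $B_1,B_2,\ldots$ (with repetitions allowed). For each $\nu$, there is a counterexample $(\ell_\nu,\tau_\nu,P_\nu,R_\nu)$ for the constant $\nu$ and the set $\{B_1,\ldots,B_\nu\}$. We have $\ell_\nu\to\infty$. Form the ultraproducts as above. We get $P\in\cM$, $R\in G(K)$, and the subgroup $\Gamma'\subseteq\Gamma$ given by the groups $\langle\tau_\nu\rangle$. Put $V=DP$, and let $B$ be the group of $P$, as in Lemma \ref{lem:rank}.

For $w\neq0$, an equation $\gamma w=w'$ holds for a proportion at most $1/\nu$ of the $\gamma\in\langle\tau_\nu\rangle$. By saturation, we can therefore choose $\gamma_1,\ldots,\gamma_{g+1}\in\Gamma'$, one after the other, so that the sum $V'=\sum_i\gamma_iV$ is direct. Theorem \ref{thm:key} gives
$$\td V'=\rk V'=(g+1)\dim B.$$
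All the points $\gamma_iP$ lie in $B_K\cap(Z_K-R)$. This closed set is defined over $k(R)$, a field of transcendence degree at most $g$ over $k$. If it were a proper subset of $B_K$, we would have $\td V'\leq g+(g+1)(\dim B-1)$, which is false. So $R+B_K\subseteq Z_K$. It follows that $P_\nu\in B$ and $R_\nu+B\subseteq Z$ for almost all $\nu$. Since $B\in\{B_1,\ldots,B_\nu\}$ for large $\nu$, this is a contradiction.
\end{proof}

\section{Torsion points of almost every order}\label{sec:all}

\subsection{Preliminaries on typical integers}

Put $F=(2g)!$ and $y_x=(\log x)^{3F}$. An integer is {\em $y$-smooth} if it has no prime factor larger than $y$. Call a prime $\ell$ {\em regular} if it is $\frac13$-good and every $y_\ell$-smooth divisor of $\ell^F-1$ is less than $\ell^{1/3}$. Say that a prime $r<\ell$ is {\em linked} to the prime $\ell$ if some prime $s>y_\ell$ divides both $\ell^F-1$ and $r(r^F-1)$.

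\begin{defi}
Let $\cE$ consist of the primes that are not regular, the squares of primes, and the products $r\ell$ with $r$ linked to $\ell$. Let $\cE_T$ be the set of elements of $\cE$ having a prime factor larger than $T$. An integer is {\em $T$-typical} if it has no divisor in $\cE_T$.
\end{defi}

\begin{lem}\label{lem:sum}
The series $\sum_{b\in\cE}1/b$ converges.
\end{lem}

\begin{proof}
The squares contribute a finite amount. So do the primes that are not $\frac13$-good, by Lemma \ref{lem:good}.

Let $\ell\in(L,2L]$ be such that $\ell^F-1$ has a $y_\ell$-smooth divisor at least $\ell^{1/3}$. With $y=y_{2L}$, it then has a $y$-smooth divisor $c\in[L^{1/3},yL^{1/3}]$. The congruence $u^F\equiv1\pmod c$ has at most $2F^{\omega(c)}=L^{o(1)}$ solutions, where $\omega(c)$ is the number of prime factors of $c$. Put $\delta=1/(6F)$. The number of such $\ell$ is at most
$$L^{1+o(1)}\sum_c\frac1c\leq L^{1-\delta/3+o(1)}\prod_{s\leq y}\left(1-s^{\delta-1}\right)^{-1}=L^{1-\delta/3+o(1)},$$
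since the logarithm of the product over the primes $s\leq y$ is $O(y^\delta)=O(\sqrt{\log L})$. So these primes contribute a finite amount.

Finally, fix $\ell$. There are $O(\log\ell)$ primes $s>y_\ell$ dividing $\ell^F-1$. For each of them, the integers $r\in[2,\ell)$ with $r^F\equiv1\pmod s$ lie in at most $F$ residue classes, and they exceed $s^{1/F}$. Taking the case $r=s$ into account as well, we get
$$\sum_{r\text{ linked to }\ell}\frac1r\leq\sum_s\left(\frac1s+F\Big(s^{-1/F}+\frac{1+\log\ell}{s}\Big)\right)=O\left((\log\ell)^{-2}\right).$$
The series $\sum_\ell\ell^{-1}(\log\ell)^{-2}$ converges.
\end{proof}

\begin{lem}\label{lem:density}
The upper density of the integers that are not $T$-typical tends to $0$ as $T\to\infty$. For every large $T$, the $T$-typical integers without prime factors $\leq T$ have positive lower density.
\end{lem}

\begin{proof}
The first upper density is at most $\sum_{b\in\cE_T}1/b$, which tends to $0$ by Lemma \ref{lem:sum}. Assume that this sum is less than $1/2$. The integers without prime factors $\leq T$ have a density $\delta>0$. Those among them that are multiples of a given $b$ have density $\delta/b$ or $0$. Split $\cE_T$ into a finite set and a set whose sum of reciprocals is less than $\delta/4$. The multiples of the first set remove a density at most $\delta/2$, and those of the second set remove an upper density at most $\delta/4$.
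\end{proof}

\subsection{Statement and proof of the main theorem}

For a closed subset $Z\subseteq G$, let $Z^0$ be the union of the connected subgroups contained in $Z$. It is empty if $0\notin Z$.

\begin{thm}\label{thm:main}
Let $Z$ be a closed subset of a semiabelian variety $G$ over $\overline{\F}_p$.
\begin{itemize}
\item[(i)] For every $\eta>0$, there is a finite union $Y\subseteq Z$ of cosets such that $Z\cap G[n]=Y\cap G[n]$ for all $n$ outside a set of upper density less than $\eta$.
\item[(ii)] The integers $n$ prime to $p$ such that $Z\cap G[n]\subseteq Z^0$ have positive lower density.
\item[(iii)] For every $\eta>0$, the number of primes $\ell\leq x$ such that $Z\cap G[\ell]\not\subseteq Z^0$ is $O(x^\eta)$.
\end{itemize}
\end{thm}

\begin{proof}
For (iii), let $Z$ be defined over $\F_{q^e}$ and take $\varepsilon=\eta/2$. If $\ell$ is $\varepsilon$-good, the orbits of $\tau=\pi^e$ on $G[\ell]\setminus\{0\}$ have at least $\ell^\varepsilon/e$ elements. For large $\ell$, Proposition \ref{prop:orbit} with $R=0$ gives $Z\cap G[\ell]\subseteq Z^0$. We conclude with Lemma \ref{lem:good}.

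For the other assertions, we use Proposition \ref{prop:orbit} with $\varepsilon=1/3$. For a connected subgroup $B$, consider the closed set
$$Z_B=\{P\in G:\ P+B\subseteq Z\}.$$
Build a tree with root $\{0\}$, in which the children of $B$ are the groups $B+B'\neq B$ with $B'\in\cS(Z_B)$. The dimension increases along each branch, so the set $\cS$ of groups occurring in this tree is finite. Choose $e$ such that the $Z_B$, for $B\in\cS$, are all defined over $\F_{q^e}$. Choose $T_0\geq p$ such that $y_{T_0}$ is larger than $e$ and than all the $C(Z_B)$, for $B\in\cS$.

Write $P=\sum_rP_r$ for the decomposition of a point into its primary components, and put $P_{\leq T}=\sum_{r\leq T}P_r$. We prove the following property.

\medskip

{\em Let $T\geq T_0$, let $n$ be $T$-typical, and let $P\in Z\cap G[n]$. Then $P\in P_{\leq T}+B\subseteq Z$ for some $B\in\cS$.}

\medskip

Choose $B\in\cS$ maximal such that $P+B\subseteq Z$. We must show that $P_\ell\in B$ for every prime $\ell>T$. Otherwise, let $\ell>T$ be the largest prime with $P_\ell\notin B$, and put $R=\sum_{r<\ell}P_r$. Then $R+P_\ell\in P+B$, so that $R+P_\ell\in Z_B$. Since $\ell$ divides $n$ and $n$ is $T$-typical, $\ell$ is regular and $P_\ell\in G[\ell]$.

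Let $n'$ be the largest divisor of $n$ whose prime factors are less than $\ell$. Put
$$j=e\,|\Aut(G[n'])|,\qquad\tau=\pi^j,$$
where $\Aut$ denotes the automorphism group of the finite abelian group. Then $\tau$ fixes $R$ and preserves $Z_B$. Hence $R+\tau^iP_\ell\in Z_B$ for all $i\geq0$.

Consider a field factor of $\Lambda_\ell$. The order of $\pi$ in it divides $\ell^F-1$ and is at least $\ell^{1/3}$. Since $\ell$ is regular, this order has a prime factor $s>y_\ell$. Now every prime factor of $|\Aut(G[n'])|$ divides $r(r^F-1)$ for some prime $r\mid n'$. No such $r$ is linked to $\ell$, and $s>e$. So $s$ does not divide $j$, and the order of $\tau$ in this factor is a multiple of $s$. It follows that all orbits of $\tau$ on $G[\ell]\setminus\{0\}$ have more than $y_\ell>C(Z_B)$ elements.

Proposition \ref{prop:orbit} gives $B'\in\cS(Z_B)$ with $P_\ell\in B'$ and $R+B'\subseteq Z_B$. Then $B+B'$ belongs to $\cS$, is strictly larger than $B$, and satisfies
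$$P+B+B'=R+B+B'\subseteq Z.$$
This contradicts the choice of $B$, and the property is proved.

\medskip

If $n$ has no prime factor $\leq T$, then $P_{\leq T}=0$. So (ii) follows from the property and Lemma \ref{lem:density}. For (i), choose $T\geq T_0$ such that the integers that are not $T$-typical have upper density less than $\eta/2$. Then choose $N$ such that the integers whose largest $T$-smooth divisor does not divide $N$ have density less than $\eta/2$. We take for $Y$ the union of those cosets $R+B$, with $R\in G[N]$ and $B\in\cS$, that are contained in $Z$.
\end{proof}

We also need to count points with multiplicities. A function on $G(k)$ is {\em constructible} if it is a finite $\Q$-linear combination of indicator functions of closed sets. A {\em quasi-polynomial} is a function of $n$ which is polynomial on each residue class modulo some integer.

\begin{coro}\label{coro:count}
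Let $w_0,w_1,\ldots$ be constructible functions on $G(k)$, and put
$$\varphi(n)=\sum_{P\in G[n]}w_{v_p(n)}(P),$$
where $v_p$ is the $p$-adic valuation. For every $\eta>0$, the function $\varphi$ agrees with a quasi-polynomial outside a set of upper density less than $\eta$. Every level set of $\varphi$ has a natural density.
\end{coro}

\begin{proof}
After discarding a set of small density, we may assume that $v_p(n)$ is bounded. Only finitely many closed sets are then involved, and Theorem \ref{thm:main}(i) allows us to replace each of them by a finite union of cosets. The intersection of two cosets is a finite disjoint union of cosets. By inclusion--exclusion, we are reduced to counting the $n$-torsion points of one coset $R+B$. Since $B$ is divisible, their number is $|B[n]|$ if $nR\in B$, and $0$ otherwise. The condition $nR\in B$ is periodic in $n$, and $|B[n]|$ is a polynomial in $n$ when $v_p(n)$ is fixed. This proves the first assertion.

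A level set of a quasi-polynomial is periodic up to a finite set. So a level set of $\varphi$ differs from periodic sets by sets of arbitrarily small upper density. It therefore has a natural density.
\end{proof}

\section{$\sigma$-games on $d$-dimensional grids}\label{sec:games}

\subsection{Solvable sizes}

Here $p=2$. As in \cite{FM}, let $J_n$ be the adjacency matrix of the path with $n$ vertices. A polynomial $U\in\F_2[X_1,\ldots,X_d]$ defines a game on each $n\times\cdots\times n$ grid. Its matrix is obtained by letting $X_i$ act as $J_n$ on the $i$-th factor of $(\F_2^n)^{\otimes d}$. We write $\kappa(n)$ for the dimension of the kernel. The $\sigma^+$-games for the $\square$- and $\boxtimes$-neighborhoods are given by
$$U_\square=1+X_1+\cdots+X_d,\qquad U_\boxtimes=(1+X_1)\cdots(1+X_d).$$
The corresponding $\sigma^-$-games are given by $U_\square+1$ and $U_\boxtimes+1$. For $a\geq1$, let $P_a\in\F_2[X]$ be the Chebychev polynomial, defined by $P_a(t+t^{-1})=t^a+t^{-a}$. It has degree $a$ and vanishes at $0$.

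\begin{thm}\label{thm:games}
Let $d\geq1$ and $U\in\F_2[X_1,\ldots,X_d]$.
\begin{itemize}
\item[(i)] For every $\eta>0$, the nullity $\kappa$ agrees with a quasi-polynomial outside a set of upper density less than $\eta$. For each $c\geq0$, the set $\{n:\kappa(n)=c\}$ has a natural density $\delta_c$.
\item[(ii)] If $U(P_{a_1},\ldots,P_{a_d})=0$ in $\F_2[X]$ for some positive integers $a_1,\ldots,a_d$, then the game is completely solvable for only finitely many $n$. Otherwise, $\delta_0>0$. In particular, $\delta_0>0$ whenever $U(0,\ldots,0)=1$.
\item[(iii)] Let $U=U_\square$. For every $\eta>0$, there is $C$ such that $\kappa(n)\leq Cn^{\lfloor(d-1)/2\rfloor}$ outside a set of upper density less than $\eta$. In particular, $\sum_c\delta_c=1$ when $d=2$.
\end{itemize}
\end{thm}

\begin{proof}
The matrix $J_n$ is similar to multiplication by $X$ on $\F_2[X]/(Q_n)$, where $Q_n=P_{n+1}/X$ \cite[Section 2.3]{FM}. Write $n+1=2^jm$ with $m$ odd. We have $P_{n+1}=P_m^{2^j}$ and $P_m(t+t^{-1})=t^{-m}(t^m+1)^2$, and the map $t\mapsto t+t^{-1}$ is unramified at $t\neq1$. So the element $t+t^{-1}$, for $t^m=1$, is a root of $Q_n$ of multiplicity
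$$e_j(t)=2^{j+1}\quad\mbox{if }t\neq1,\qquad e_j(1)=2^j-1,$$
and $Q_n$ has no other root.

Take $G=\Gm^d$. For $t=(t_1,\ldots,t_d)\in G(k)$, put
$$w_j(t)=2^{-\#\{i\,:\,t_i\neq1\}}\dim_k\ k[X_1,\ldots,X_d]\Big/\Big(U,\ (X_i+t_i+t_i^{-1})^{e_j(t_i)}\ (1\leq i\leq d)\Big).$$
Once the set $\{i:t_i=1\}$ is fixed, this dimension is the corank of a matrix of fixed size whose entries are regular functions of $t$. So $w_j$ is constructible. It is at most $2^{d(j+1)}$, and it vanishes outside
$$Z=\{t\in G:\ U(t_1+t_1^{-1},\ldots,t_d+t_d^{-1})=0\}.$$
The Chinese Remainder Theorem gives
\begin{equation}\label{eq:nullity}
\kappa(n)=\sum_{t\in G[n+1]}w_j(t),
\end{equation}
where the power of $2$ in $w_j$ compensates for the two choices $t_i^{\pm1}$. Assertion (i) now follows from Corollary \ref{coro:count}.

For (ii), suppose first that $U(P_{a_1},\ldots,P_{a_d})=0$, and let $n\geq\max_ia_i$. If $n+1$ is even, then $0$ is a root of $Q_n$ and $U(0,\ldots,0)=0$, so $\kappa(n)>0$. If $n+1$ is odd, let $\xi\in k^\times$ have order $n+1$. The point $(\xi^{a_1},\ldots,\xi^{a_d})$ lies on $Z$ and has no coordinate equal to $1$. Again $\kappa(n)>0$.

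Suppose now that there is no such identity. By Theorem \ref{thm:main}(ii), it suffices to show that $\kappa(n)=0$ whenever $n+1$ is odd and $Z\cap G[n+1]\subseteq Z^0$. If $\kappa(n)>0$, then \eqref{eq:nullity} gives a point of $Z\cap G[n+1]$ with no coordinate equal to $1$, because $e_0(1)=0$. This point lies in a subtorus $B\subseteq Z$, on which no coordinate is identically $1$. So $B$ has a one-parameter subgroup $\xi\mapsto(\xi^{a_1},\ldots,\xi^{a_d})$ with all $a_i\neq0$. Then $U(P_{|a_1|},\ldots,P_{|a_d|})=0$, a contradiction. The last sentence of (ii) follows by evaluating at $X=0$.

For (iii), let $R+B$ be a coset contained in $Z$, and let $\chi_1,\ldots,\chi_d$ be the restrictions of the coordinates to $B$. They generate the character group of $B$, which is torsion-free. If $r_1,\ldots,r_d$ are the coordinates of $R$, then
$$\sum_i\left(r_i\chi_i+r_i^{-1}\chi_i^{-1}\right)=1.$$
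Distinct characters are linearly independent. So some $\chi_i$ is trivial, and every nontrivial $\chi_i$ equals $\chi_{i'}^{\pm1}$ for some $i'\neq i$. Hence $\dim B\leq\lfloor(d-1)/2\rfloor$. We conclude by Theorem \ref{thm:main}(i) and \eqref{eq:nullity}, after discarding the sizes for which $j$ is large.
\end{proof}

\begin{rem}
Both usual $\sigma^+$-games have $\delta_0>0$ in every dimension. So does the $\sigma^-$-game with the $\boxtimes$-neighborhood, since $\prod_i(1+P_{a_i})$ is not constant. For the $\sigma^-$-game with the $\square$-neighborhood, $\delta_0>0$ if and only if $d$ is odd. Indeed, $\sum_iP_{a_i}$ vanishes exactly when the $a_i$ are equal in pairs.
\end{rem}

\subsection{Other applications}

The characteristic $p$ is again arbitrary. The first application includes the $\sigma^+$-game on toric boards \cite{HMP,Za}.

\begin{coro}
Let $u\in\F_p[t_1^{\pm1},\ldots,t_d^{\pm1}]$. The set of $n$ for which the linear cellular automaton defined by $u$ is reversible on $(\Z/n\Z)^d$ has a natural density. This density is positive if and only if $u(1,\ldots,1)\neq0$.
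\end{coro}

\begin{proof}
The automaton is multiplication by $u$ on $\F_p[t_1,\ldots,t_d]/(t_1^n-1,\ldots,t_d^n-1)$. It is reversible if and only if the zero set $Z$ of $u$ does not meet $\Gm^d[n]$. The density exists by Corollary \ref{coro:count}. If $u(1,\ldots,1)=0$, the automaton is never reversible. Otherwise $Z^0$ is empty, and Theorem \ref{thm:main}(ii) applies.
\end{proof}

Ailon and Rudnick \cite{AR} proved that the degree of $\gcd(a^n-1,b^n-1)$ is bounded when $a,b$ are nonconstant complex polynomials, multiplicatively independent modulo constants. Silverman \cite{Si} showed that, over a finite field, this degree is at least a constant times $n$ for infinitely many $n$. Such exponents are rare.

\begin{coro}
Let $a,b\in k[X]$ be nonconstant and multiplicatively independent. For every $\eta>0$, the degree of $\gcd(a^n-1,b^n-1)$ is bounded outside a set of upper density less than $\eta$. Moreover, $\gcd(a^n-1,b^n-1)=\gcd(a-1,b-1)$ for a set of $n$ of positive lower density.
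\end{coro}

\begin{proof}
Let $Z\subseteq\Gm^2$ be the closure of the curve parametrized by $(a,b)$. It is not a coset, since all nonzero constants are roots of unity. So the cosets in $Z$ are points. The roots of the gcd are the preimages of $Z\cap\Gm^2[n]$, and their multiplicities are at most $p^{v_p(n)}\deg a$. Theorem \ref{thm:main}(i) gives the first assertion. The second one follows from Theorem \ref{thm:main}(ii): if $p\nmid n$, then $a^n-1$ and $a-1$ vanish to the same order at each root of $a-1$, and likewise for $b$.
\end{proof}

The last application uses abelian varieties. The abelian \'etale covers of the {\em generic} curve in characteristic $p$ are ordinary \cite{Na,Zh}. We obtain a statement for each ordinary curve over $\overline{\F}_p$.

\begin{coro}
Let $\mathcal{C}$ be an ordinary smooth projective curve over $k$, of genus at least $2$. The integers $n$ prime to $p$ for which the maximal abelian \'etale cover of $\mathcal{C}$ of exponent $n$ is ordinary have a positive natural density. They include all primes up to $x$, with at most $x^{o(1)}$ exceptions.
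\end{coro}

\begin{proof}
We use Raynaud's criterion \cite[Section 4]{Ra82}. Let $G$ be the Jacobian of the Frobenius twist of $\mathcal{C}$, and let $\mathcal{B}$ be the sheaf of locally exact differentials on this twist. The set $\Theta=\{L\in G:H^0(\mathcal{B}\otimes L)\neq0\}$ is closed. For $p\nmid n$, the cover of exponent $n$ is ordinary if and only if $\Theta\cap G[n]=\emptyset$. The case $n=1$ shows that $0\notin\Theta$, so $\Theta^0$ is empty. Apply Theorem \ref{thm:main}(ii) and (iii), and Corollary \ref{coro:count} with $w_0$ the indicator function of $\Theta$ and $w_j=1$ for $j\geq1$.
\end{proof}

\end{document}
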